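\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obser}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}
\newtheorem{parra}[teo]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hofib}{hofib}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\HB}{\mathrm{H}_{\mathrm{B}}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\SH}{\mathbf{SH}}
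\newcommand{\id}{\mathrm{id}}
\newcommand{\hN}{\widehat{N}}

\begin{document}

\title{A short proof of Riemann-Roch for homotopy invariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Navarro's Riemann-Roch theorem for homotopy invariant
$K$-theory and projective local complete intersection morphisms of finite dimensional
noetherian schemes. It includes the construction of the direct images, and it covers
every morphism of oriented ring spectra, modules and relative cohomology.

The proof rests on one observation: however singular the schemes are, the deformation
to the normal cone has the same cohomology as its special fibre. Neither cohomology with
support, nor purity, nor a double deformation is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

Grothendieck's Riemann-Roch theorem says that the Chern character commutes with direct
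images once it is corrected by a Todd class (\cite{BS}). For $K_0$ it was carried over to
local complete intersection (lci) morphisms of singular schemes in \cite{SGA6} and
\cite{BFM}. For higher $K$-theory it is due to Gillet \cite{Gillet} in the smooth case,
and to D\'eglise \cite{Deglise} and Holmstrom-Scholbach \cite{HS} in the regular case.
Navarro \cite{Navarro} removed all regularity assumptions by working with homotopy
invariant $K$-theory $KH$. This note gives a new proof of his result.

\medskip

\noindent\textbf{Theorem:} \emph{For a projective lci morphism $f\colon Y\to X$ of finite
dimensional noetherian schemes, with virtual tangent bundle $T_f$, and for every
$a\in KH(Y)_\QQ$, the equality
$$
\ch(f_*(a))=f_*\bigl(\Td(T_f)\cdot\ch(a)\bigr)
$$
holds in the motivic cohomology $\HM(X,\QQ)$.}

\medskip

Most of the work behind this statement goes into defining the direct image of a regular
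immersion and proving that it is functorial. For smooth schemes one uses the purity
isomorphism, which is not available here. We know three ways around this. Navarro
follows Gabber. He uses Chern classes with support, refined products and modified
blow-ups, and obtains functoriality from a long computation with the formal group law
(see also \cite{DegliseBiv}). D\'eglise, Jin and Khan \cite{DJK} specialize to the normal
cone in a bivariant theory defined by the exceptional functors, and treat compositions
with the double deformation space. Tang \cite{Tang} builds a collapse map to the Thom
space out of blow-up excision, and establishes its properties through identities between
nested derived blow-ups. The last two works reach well beyond the theorem above, since
they do not assume an orientation and Tang does not assume homotopy invariance.

Our argument uses only cohomology rings and their inverse images. Let $i\colon Z\to X$ be
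a regular immersion with normal bundle $N$, and let $M$ be the blow-up of $X\times\A^1$
along $Z\times0$. The fibre of $M$ over $1$ is $X$, and its fibre over $0$ is the union of
$\PP(N\oplus1)$ and the blow-up $B$ of $X$ along $Z$. Two applications of the long exact
sequence of a blow-up show the following (Lemma \ref{key}):
\begin{quote}
\emph{A cohomology class on $M$ is the same as a pair of classes, on $B$ and on
$\PP(N\oplus1)$, which agree on the intersection $\PP(N)$.}
\end{quote}
So we may glue zero on $B$ to the product of $a$ with the Thom class on $\PP(N\oplus1)$,
and define $i_*(a)$ as the restriction of the result to $X$. The projection and excess
formulas, functoriality and Riemann-Roch for $i$ then all have the same proof: one
writes down a class on $M$ and looks at its two restrictions. The projection
$\PP^n\times X\to X$ is handled by the equation $(x-y)\delta=0$ satisfied by the class
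$\delta$ of the diagonal. The theorem for modules and for relative cohomology follows by
applying the theorem for rings to a square-zero extension.

Several ideas are borrowed. The space $M$ is that of \cite{BFM} and
\cite[Ch.~5]{Fulton}. That blow-up excision can replace purity in a collapse map is
Tang's idea, and Definition \ref{gysin} should be seen as an elementary, homotopy
invariant form of it. For smooth varieties, detecting classes on $M$ by restriction is
the main step of the Riemann-Roch theorem of Panin and Smirnov (\cite{Panin}, see also
\cite{Navarro2}). Defining the direct image of a projection by means of the diagonal is
due to D\'eglise \cite{DegliseGysin}, and the passage from immersions and projections to
projective morphisms follows the usual pattern. Our contribution is to derive the whole
theorem, functoriality included, from Lemma \ref{key}. No result of \cite{Navarro},
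\cite{DJK} or \cite{Tang} is used.

Section \ref{sec1} lists what we take from motivic homotopy theory: homotopy invariance,
Chern classes, the projective bundle theorem, \emph{cdh} descent and the Chern character.
All of these are also inputs in \cite{Navarro}. Section \ref{sec2} constructs the direct
images and identifies them with the known ones. Section \ref{sec3} proves the
Riemann-Roch formulas.

\section{Cohomology theories}\label{sec1}

We fix a base $S$. Schemes, $S$ included, are noetherian and of finite dimension, and
$\A^1$, $\PP^n$ and products are taken over $S$. Regular immersions are closed. Ranks and
codimensions are locally constant and are read on each connected component. We write
$\PP(V)$ for the bundle of lines of a vector bundle $V$, and $W(1)=W\otimes\OO(1)$.
Obvious inverse images are left out of the notation.

\subsection{Axioms}

\begin{defi}
A \textbf{cohomology theory} is a contravariant functor $A$ from schemes to
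$\ZZ/2$-graded rings, commutative in the graded sense, which takes finite disjoint unions
to products. It is equipped with even Chern classes $c_k(V)\in A(X)$ for vector bundles.
They commute with inverse images, satisfy the Whitney formula, are nilpotent for $k>0$
and vanish above the rank; moreover $c_0=1$ and $c_1(\OO)=0$. We require:
\begin{itemize}
\item[(H)] The map $A(X)\to A(X\times\A^1)$ is bijective.

\item[(P)] If $V$ has rank $n+1$ and $x=c_1(\OO(1))$, then $1,x,\dots,x^n$ is a basis of
$A(\PP(V))$ over $A(X)$.

\item[(D)] If $Z\subset X$ is closed, $X'\to X$ is proper and an isomorphism over $X-Z$,
and $Z'=Z\times_XX'$, then there is a periodic exact sequence
$$
\cdots\xrightarrow{\partial}A(X)\to A(X')\oplus A(Z)\to A(Z')\xrightarrow{\partial}
A(X)\to\cdots
$$
whose unlabelled arrows are the pair and the difference of the inverse images.
\end{itemize}
\end{defi}

\begin{parra}
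Denote by $e(V)$ the top Chern class. It is multiplicative in exact sequences, so it is
zero when $V$ has a nowhere vanishing section. On $\PP(V)$ the inclusion
$\OO(-1)\subset V$ is such a section of $V(1)$, whence
\begin{equation}\label{taut}
e(V(1))=0\quad\text{in }A(\PP(V)).
\end{equation}
In particular $A(\PP^n\times X)=A(X)[x]/(x^{n+1})$.

Axiom (P) gives the splitting principle. Hence a series $G\in1+tA(S)[[t]]$ with even
coefficients has a multiplicative extension $G\colon K_0(X)\to A(X)^\times$. It commutes
with inverse images and sends a line bundle $L$ to $G(c_1(L))$.
\end{parra}

\begin{lema}\label{thom}
Let $N$ be a vector bundle on $Z$, put $\hN=\PP(N\oplus1)$, and let $s\colon Z\to\hN$ be
the zero section. The \emph{Thom class} $\tau_N=e(N(1))\in A(\hN)$ vanishes on $\PP(N)$,
and
$$
\tau_N\cdot b=\tau_N\cdot s^*b\qquad\text{for all }b\in A(\hN).
$$
\end{lema}

\begin{proof}
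Formula (\ref{taut}) for $N$ is the first claim, and for $N\oplus1$ it reads
$\tau_N\cdot x=0$. Write $b=\sum a_kx^k$ with $a_k\in A(Z)$. Since $s^*\OO(1)$ is trivial,
$s^*b=a_0$, and $\tau_N\cdot b=\tau_N\cdot a_0$.
\end{proof}

\subsection{Examples}

An \emph{absolute ring spectrum} $\EE$ is a commutative monoid in the motivic stable
homotopy category $\SH(S)$, together with its inverse images $\EE_X\in\SH(X)$. Put
$\EE^{p,q}(X)=\Hom_{\SH(X)}(1_X,\EE_X(q)[p])$. We quote the following standard result.

\begin{teo}\label{spectra}
If $\EE$ is oriented, then $\EE(X)=\bigoplus_{p,q}\EE^{p,q}(X)$, graded by the parity of
$p$, is a cohomology theory, with $c_k(V)\in\EE^{2k,k}(X)$.
\end{teo}

Indeed, (H) is part of the construction of $\SH$, and (D) is \emph{cdh} descent
(\cite[\S3]{Cisinski}, \cite[\S3.3]{CD}). For graded commutativity, Chern classes and (P)
see \cite[\S2.1]{Deglise}. There (P) is stated for $\OO(-1)$; our form is that statement
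for the orientation $L\mapsto-c_1(L^*)$.

\begin{ejem}\label{KH}
Beilinson's spectrum $\HB$ defines rational motivic cohomology $\HM(X,\QQ)$
(\cite[\S14]{CD}). In this theory $c_1(L\otimes L')=c_1(L)+c_1(L')$.

The spectrum $\KGL$ represents $KH(X)=\bigoplus_nKH_n(X)$ with its product
(\cite[\S2]{Cisinski}, \cite{Hoyois}). We have $\KGL(X)=KH(X)[\beta^{\pm1}]$, where
$\beta$ is the Bott element. Setting $\beta=1$, we see that $KH$ and $KH_\QQ$ are
cohomology theories, with $c_1(L)=1-[L^*]$.

The Chern character is an isomorphism of absolute ring spectra
$\KGL_\QQ\to\bigoplus_{i\in\ZZ}\HB(i)[2i]$ (\cite[\S5.3]{Riou}, \cite[\S5.3]{Deglise}).
It induces a natural, parity preserving ring morphism
$\ch\colon KH(X)_\QQ\to\HM(X,\QQ)$ with $\ch([L])=e^{c_1(L)}$.
\end{ejem}

\section{Gysin morphism}\label{sec2}

Throughout this section $A$ is a cohomology theory.

\subsection{Regular immersions}

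\begin{parra}\label{def}
Let $i\colon Z\to X$ be a regular immersion with normal bundle $N$. Let $M$ be the blow-up
of $X\times\A^1$ along $Z\times0$, and $t$ the coordinate of $\A^1$. The exceptional
divisor is $\hN=\PP(N\oplus1)$. The fibre of $M$ over $t=1$ is $X$. The fibre over $t=0$ is
$$
M_0=B\cup\hN,\qquad B\cap\hN=\PP(N),
$$
where $B$ is the blow-up of $X$ along $Z$ (\cite[\S5.1, B.6]{Fulton}).

All this can be read from local equations. If $z_1,\dots,z_n$ is a regular sequence
defining $Z$ and $z_0=t$, then $M$ is given in $X\times\A^1\times\PP^n$ by
\begin{equation}\label{eqs}
z_aT_b=z_bT_a\qquad(0\le a,b\le n).
\end{equation}
Here $\hN=Z\times0\times\PP^n$, with local equation $z_b$ where $T_b\neq0$, and $B$ is the
divisor $T_0=0$. Note that $T_0$ is the global section of $\OO(1)$ defined by $t$.
\end{parra}

\begin{lema}\label{key}
Restriction is an isomorphism
$$
A(M)\xrightarrow{\ \sim\ }A(B)\times_{A(\PP(N))}A(\hN).
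$$
\end{lema}

\begin{proof}
The map $M\to X\times\A^1$ is proper and an isomorphism away from $X\times0$, whose
preimage is $M_0$. By (H), the map $A(X\times\A^1)\to A(X\times0)$ is bijective. By (D), so
is $A(M)\to A(M_0)$.

The map $\hN\to M_0$ is proper and an isomorphism away from $B$, whose preimage is
$\PP(N)$. By (P), the map $A(\hN)\to A(\PP(N))$ is surjective. So $\partial=0$ in (D), and
$A(M_0)$ is the stated fibre product.
\end{proof}

\begin{defi}\label{gysin}
For $a\in A(Z)$, Lemmas \ref{thom} and \ref{key} give a unique class $\tilde a\in A(M)$
such that
$$
\tilde a|_B=0\qquad\text{and}\qquad\tilde a|_{\hN}=\tau_N\cdot a.
$$
We call it the \textbf{lift} of $a$. The \textbf{Gysin morphism} $i_*\colon A(Z)\to A(X)$
is
$$
i_*(a)=\tilde a|_{t=1}.
$$
It is additive and preserves parity.
\end{defi}

\begin{propo}\label{props}
Let $i\colon Z\to X$ be a regular immersion.
\begin{enumerate}
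\item Projection formula: $i_*(i^*b\cdot a)=b\cdot i_*(a)$ for $a\in A(Z)$ and
$b\in A(X)$.

\item Excess formula: let $g\colon X'\to X$ be a morphism such that
$i'\colon Z'=Z\times_XX'\to X'$ is regular, with normal bundle $N'$, and put $K=g^*N/N'$.
Then
$$
g^*i_*(a)=i'_*\bigl(e(K)\cdot g^*a\bigr).
$$
In particular $g^*i_*=i'_*g^*$ when $g$ is \emph{transversal} to $i$, that is, when $K=0$.

\item If $Z$ is the zero scheme of a regular section of a vector bundle $V$ on $X$, then
$i_*(1)=e(V)$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) The class $b\cdot\tilde a$ is the lift of $i^*b\cdot a$.

(2) Let $M'$, $B'$ and $\hN'$ be the schemes attached to $i'$. As $Z'\times0$ is the
preimage of $Z\times0$, there is a map $M'\to M$ over $g\times1$, compatible with $\OO(1)$
and $T_0$. It sends $B'$ to $B$ and $\hN'$ to $\hN$. The inverse image of $\tilde a$
therefore vanishes on $B'$. On $\hN'$ it equals
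$$
e(g^*N(1))\cdot g^*a=\tau_{N'}\cdot e(K(1))\cdot g^*a=\tau_{N'}\cdot e(K)\cdot g^*a
$$
by Lemma \ref{thom}. So it is the lift of $e(K)\cdot g^*a$.

(3) Let $\sigma$ be the section; it identifies $N$ with $V|_Z$. The section $(\sigma,t)$ of
$V\oplus1$ cuts out $Z\times0$, so it defines a map $M\to\PP(V\oplus1)$ compatible with
$\OO(1)$. This map sends $B$ into $\PP(V)$, and restricts on $\hN$ to the inclusion of the
part lying over $Z$. Hence $e(V(1))\in A(M)$ is the lift of $1$. Over $t=1$ the section
$T_0$ trivializes $\OO(1)$, so this class restricts to $e(V)$.
\end{proof}

Points 1 and 3, with $V=0$, show that $\id_*=\id$.

\subsection{Functoriality}

Let $Z\xrightarrow{j}Y\xrightarrow{i}X$ be regular immersions. Denote by $M,B,N$ the
objects attached to $ij$, and by $M',B',N'$ those attached to $j$. There is a closed
immersion $k\colon M'\to M$.

\begin{lema}\label{transv}
The immersion $k$ is regular. The subschemes $B$, $\hN$ and $\{t=1\}$ of $M$ are
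transversal to $k$, and the corresponding base changes of $k$ are $B'\to B$,
$\hN'\to\hN$ and $i$. Moreover $\hN'$ is the zero scheme in $\hN$ of a regular section of
$(N/N')(1)$.
\end{lema}

\begin{proof}
Away from the exceptional divisors, $k$ is $Y\times\A^1\to X\times\A^1$ and $B'\to B$ is
$Y\to X$, so there is nothing to prove.

Near a point of $Z$, choose the regular sequence $z_1,\dots,z_n$ so that $z_1,\dots,z_m$
define $Y$. Setting $T_1=\dots=T_m=0$ in (\ref{eqs}) forces $z_1=\dots=z_m=0$ and leaves the
equations of $M'$. Thus $T_1,\dots,T_m$ cut out $M'$ in $M$, $B'$ in $B$, and $\hN'$ in
$\hN$. On $\hN$ they are the components of the section $\OO(-1)\to N\oplus1\to N/N'$.

They form a regular sequence on $\hN=Z\times\PP^n$ and on $\PP(N)=Z\times\PP^{n-1}$, which
are Cartier divisors in $M$ and in $B$ respectively. Regular sequences in a noetherian
local ring may be permuted, so they also form a regular sequence on $M$ and on $B$ at the
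points of these divisors.
\end{proof}

\begin{teo}\label{funct}
We have $(ij)_*=i_*j_*$.
\end{teo}

\begin{proof}
Let $\tilde a\in A(M')$ be the lift of $a\in A(Z)$ with respect to $j$. We restrict
$k_*(\tilde a)\in A(M)$, using Lemma \ref{transv} and Proposition \ref{props}. On $B$ we
get zero, because $\tilde a|_{B'}=0$. On $\hN$ we get the direct image of
$e(N'(1))\cdot a$ under $\hN'\to\hN$, which by points 1 and 3 is
$$
e\bigl((N/N')(1)\bigr)\cdot e(N'(1))\cdot a=\tau_N\cdot a.
$$
So $k_*(\tilde a)$ is the lift of $a$ with respect to $ij$. Its restriction to $t=1$ is
$i_*(\tilde a|_{t=1})=i_*j_*(a)$.
\end{proof}

\subsection{The projective lci case}

Let $\Delta\colon\PP^n\to\PP^n\times\PP^n$ be the diagonal, and put
$$
\delta=\Delta_*(1)\in A(\PP^n\times\PP^n)=A(S)[x,y]/(x^{n+1},y^{n+1}).
$$

\begin{lema}\label{diag}
There is an even unit $u$ of $A(S)[y]/(y^{n+1})$ such that
$\delta=u\sum_{r=0}^nx^ry^{n-r}$.
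\end{lema}

\begin{proof}
Write $\delta=\sum x^rb_r(y)$ and put $u=b_n$. The projection formula gives
$(x-y)\delta=0$, so $b_{r-1}=yb_r$, and therefore $b_r=y^{n-r}u$. Now restrict to
$\PP^n\times o$, where $o=(1:0:\dots:0)$. This is transversal to $\Delta$, so
$u(0)x^n=o_*(1)$. Since $o$ is the zero scheme of a regular section of
$\OO(1)^{\oplus n}$, we have $o_*(1)=x^n$. Hence $u(0)=1$.
\end{proof}

\begin{defi}\label{proj}
Write $u^{-1}=\sum_{r=0}^n\mu_ry^{n-r}$ with $\mu_r\in A(S)$. The \textbf{direct image} of
the projection $p\colon\PP^n\times X\to X$ is
$$
p_*\Bigl(\sum_{r=0}^n x^ra_r\Bigr)=\sum_{r=0}^n\mu_ra_r,\qquad a_r\in A(X).
$$
It is $A(X)$-linear and commutes with every base change of $X$. For $X=\PP^n$ it satisfies
$p_*(\delta)=1$.

If $P$ is a finite product of projective spaces, we define $p_*$ for
$p\colon P\times X\to X$ by composing these maps. The formula shows that the order of the
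factors is irrelevant.
\end{defi}

\begin{lema}\label{glue}
Let $i\colon Y\to X$ be a regular immersion and $P$ a product of projective spaces.
\begin{enumerate}
\item We have $p_*(1\times i)_*=i_*p_*$ on $A(P\times Y)$.
\item Any $v\colon Y\to P\times X$ with $pv=i$ is a regular immersion, and $p_*v_*=i_*$.
\end{enumerate}
\end{lema}

\begin{proof}
By induction on the number of factors we may assume $P=\PP^n$.

(1) Proposition \ref{props} gives $(1\times i)_*(x^ra)=x^ri_*(a)$ for $a\in A(Y)$, and
$i_*$ is $A(S)$-linear.

(2) Write $v=(\sigma,i)=(1\times i)s$, where $s=(\sigma,\id)\colon Y\to\PP^n\times Y$.
Being a section of a smooth separated morphism, $s$ is a regular immersion, and it is the
transversal base change of $\Delta$ along $1\times\sigma$. Hence
$$
p_*s_*(a)=p_*(s_*(1))\cdot a=\sigma^*(p_*\delta)\cdot a=a.
$$
By Theorem \ref{funct} and (1), $p_*v_*=p_*(1\times i)_*s_*=i_*p_*s_*=i_*$.
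\end{proof}

\begin{defi}
As in \cite{Navarro}, a \textbf{projective lci morphism} $f\colon Y\to X$ is a composite
$f=pi$ of a regular immersion $i\colon Y\to\PP^n\times X$ and the projection. By the Segre
embedding, we obtain the same morphisms if we allow a product of projective spaces in
place of $\PP^n$. The \textbf{virtual tangent bundle} is $T_f=i^*T_p-N_i\in K_0(Y)$, and
the \textbf{direct image} is $f_*=p_*i_*$.
\end{defi}

\begin{teo}\label{lci}
The map $f_*$ does not depend on the factorization, and $(fg)_*=f_*g_*$.
\end{teo}

\begin{proof}
Two factorizations $i\colon Y\to P\times X$ and $k\colon Y\to Q\times X$, with projections
$p$ and $q$, define $v\colon Y\to P\times Q\times X$. By Lemma \ref{glue}(2),
$$
p_*i_*=p_*q_*v_*=q_*p_*v_*=q_*k_*.
$$
If now $g=qk$ with $k\colon Z\to Q\times Y$, then Lemma \ref{glue}(1) and Theorem
\ref{funct} give
$$
f_*g_*=p_*i_*q_*k_*=p_*q_*(1\times i)_*k_*=(pq)_*\bigl((1\times i)k\bigr)_*=(fg)_*.
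\qedhere
$$
\end{proof}

For the theory defined by a spectrum, the construction shows that $f_*$ has bidegree
$(2d,d)$, where $d=-\operatorname{rank}T_f$.

The rest of this section is not needed for the proof of Riemann-Roch. It shows that our
direct images are the usual ones.

\begin{teo}\label{unique}
The maps $f_*$ are the only additive maps, attached to projective lci morphisms, with the
following properties:
\begin{enumerate}
\item They are functorial and satisfy the projection formula.
\item They commute with transversal base change for regular immersions, and with every
base change for projections $\PP^n\times X\to X$.
\item For an effective Cartier divisor $i\colon D\to X$ we have $i_*(1)=c_1(\OO(D))$.
\end{enumerate}
\end{teo}

\begin{proof}
These properties have been proved. Let $f_!$ be another such family.

\emph{Zero sections.} For $s\colon Z\to\hN$ we claim that $s_!(1)=\tau_N$, so that
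$s_!(a)=\tau_N\cdot a$. By the splitting principle we may assume that $N$ has a full flag
$(N_r)$. Then $s$ is the composite of the divisors $\hN_{r-1}\subset\hN_r$, whose line
bundles are $(N_r/N_{r-1})(1)$, and the claim follows from 1 and 3.

\emph{Regular immersions.} Lemma \ref{transv} with $Y=Z$ gives $k\colon Z\times\A^1\to M$,
disjoint from $B$. The class $k_!(a)$ restricts to $0$ on $B$, to $s_!(a)$ on $\hN$ and to
$i_!(a)$ over $t=1$. So it is the lift of $a$, and $i_!=i_*$.

\emph{Projections.} The relation $p_!\Delta_!(1)=1$ reads $u\sum p_!(x^r)y^{n-r}=1$, so
$p_!(x^r)=\mu_r$.
\end{proof}

\begin{obser}
The derived direct image of perfect complexes induces maps on $KH$ with properties 1 and 2
(\cite[3.16--3.18]{TT}, applied to the products with the algebraic simplices). Property 3
is $[\OO_D]=1-[\OO(-D)]$. Thus our $f_*$ on $KH$ is the classical one.
\end{obser}

\begin{obser}
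The maps $f_!$ of \cite{Navarro} can be compared with ours directly from their definition.
For a divisor $j\colon D\to X$, the map $j_!$ multiplies by the first Chern class of
$\OO(D)$ with support in $D$ and then forgets the support. This commutes with transversal
base change and is multiplication by $\tau_N$ for a zero section. So $j_!=j_*$ by the
second step above.

In higher codimension, let $\pi\colon B\to X$ be the blow-up and $j$ its exceptional
divisor. Then $i_!$ is defined so that $\pi^*i_!(a)=j_!\bigl(e(N/\OO(-1))\cdot a\bigr)$, and
$i_*$ satisfies the same equation by the excess formula. The map $\pi^*$ is injective, by
(D) and (P), because $j^*j_*$ is multiplication by $c_1(\OO(-1))$. Hence $i_!=i_*$. Finally
$p_!$ is the linear map defined by $p_!(\delta)=1$, as is $p_*$.
\end{obser}

\section{Riemann-Roch theorem}\label{sec3}

Let $A$ and $\bar A$ be cohomology theories; a bar marks what refers to $\bar A$.

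\begin{teo}\label{RR}
Let $\varphi\colon A\to\bar A$ be a natural, parity preserving ring morphism. Assume that
there is a series $G\in1+t\bar A(S)[[t]]$ with even coefficients such that
$\varphi(c_1(L))=\bar c_1(L)\cdot G(\bar c_1(L))$ for all line bundles $L$. Then, for every
projective lci morphism $f\colon Y\to X$ and every $a\in A(Y)$,
$$
\varphi(f_*(a))=\bar f_*\bigl(G(T_f)^{-1}\cdot\varphi(a)\bigr).
$$
\end{teo}

\begin{proof}
By the projection formula and the multiplicativity of $G$, it suffices to treat regular
immersions and projections.

\emph{Regular immersions.} Let $i\colon Z\to X$ be one, so that $T_i=-N$. The splitting
principle gives $\varphi(e(V))=\bar e(V)\cdot G(V)$ for every vector bundle $V$. With
Lemma \ref{thom} we get
$$
\varphi(\tau_N)=\bar\tau_N\cdot G(N(1))=\bar\tau_N\cdot G(N).
$$
Hence $\varphi(\tilde a)$, which vanishes on $B$, is the lift of $G(N)\cdot\varphi(a)$.
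Restricting to $t=1$ we obtain $\varphi(i_*(a))=\bar\imath_*(G(N)\cdot\varphi(a))$.

\emph{Projections.} For $p\colon\PP^n\times X\to X$ consider the difference
$$
\theta(b)=\bar p_*\bigl(G(T_p)^{-1}\cdot\varphi(b)\bigr)-\varphi(p_*(b)).
$$
By linearity and base change, $\theta(\sum x^ra_r)=\sum\lambda_r\varphi(a_r)$ for some
$\lambda_r\in\bar A(S)$ independent of $X$. Take $X=\PP^n$ and $b=\delta$. The normal bundle
of $\Delta$ is $\Delta^*T_p$, so the first case gives
$G(T_p)^{-1}\cdot\varphi(\delta)=\bar\delta$. Therefore $\theta(\delta)=1-1=0$, which by
Lemma \ref{diag} means
$$
\varphi(u)\sum_{r=0}^n\lambda_r\varphi(y)^{n-r}=0.
$$
Now $\varphi(u)$ is a unit. Since $\varphi(y)=\bar y\,G(\bar y)$ and $G(0)=1$, the classes
$1,\varphi(y),\dots,\varphi(y)^n$ form a basis of $\bar A(\PP^n)$. So every $\lambda_r$ is
zero.
\end{proof}

\subsection{Applications}

We first deduce the theorem of the introduction. As usual, $\Td$ is the multiplicative
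extension of $t/(1-e^{-t})$.

\begin{teo}[Riemann-Roch]\label{main}
Every projective lci morphism $f\colon Y\to X$ of finite dimensional noetherian schemes
gives a commutative square
$$
\xymatrix{
KH(Y)_\QQ\ar[r]^{f_*}\ar[d]_{\Td(T_f)\ch}&KH(X)_\QQ\ar[d]^{\ch}\\
\HM(Y,\QQ)\ar[r]^{f_*}&\HM(X,\QQ).}
$$
\end{teo}

\begin{proof}
By Example \ref{KH} we have $\ch(1-[L^*])=1-e^{-c_1(L)}$. Apply Theorem \ref{RR} with
$G=(1-e^{-t})/t$.
\end{proof}

Theorem \ref{RR} also applies to any morphism $\varphi\colon\EE\to\FF$ of oriented absolute
ring spectra. Indeed, $\varphi$ sends the orientation of $\EE$ to an orientation of $\FF$,
and this is a series $\bar c_1\cdot G(\bar c_1)$ with $G(0)=1$ by the projective bundle
theorem. This is the motivic Riemann-Roch theorem of \cite{Navarro}.

Modules require no further work. Let $\MM$ be an $\EE$-module in $\SH(S)$. Then
$\EE\oplus\MM$, with zero product on $\MM\wedge\MM$, is an absolute ring spectrum oriented
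by $\EE$. The projection $\EE\oplus\MM\to\EE$ preserves Chern classes, so it commutes with
direct images by Theorem \ref{RR}. Hence direct images preserve its kernel, and this
defines $f_*\colon\MM(Y)\to\MM(X)$.

\begin{coro}\label{modules}
With $\varphi$ and $G$ as above, let $\MM'$ be an $\FF$-module and $\Phi\colon\MM\to\MM'$ a
$\varphi$-linear morphism. For $f\colon Y\to X$ projective lci and $m\in\MM(Y)$,
$$
\Phi(f_*(m))=\bar f_*\bigl(G(T_f)^{-1}\cdot\Phi(m)\bigr).
$$
\end{coro}

\begin{proof}
Apply Theorem \ref{RR} to the ring morphism
$\varphi\oplus\Phi\colon\EE\oplus\MM\to\FF\oplus\MM'$.
\end{proof}

Finally, the \emph{relative cohomology} $\EE(g)$ of a morphism $g\colon T\to X$ is the
cohomology of $X$ with coefficients in $R(\EE_X)$, where $R=\hofib(\id\to g_*g^*)$.

\begin{teo}
Let $f\colon Y\to X$ be projective lci, let $g\colon T\to X$ be a morphism, and let
$g_Y\colon T\times_XY\to Y$ be its base change. If $g$ is proper or $f$ is smooth, then for
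every $m\in KH(g_Y)_\QQ$ we have
$$
\ch(f_*(m))=f_*\bigl(\Td(T_f)\cdot\ch(m)\bigr)\quad\text{in }\HM(g,\QQ).
$$
\end{teo}

\begin{proof}
Take $S=X$. The functor $R$ commutes with direct sums and carries natural maps
$U\wedge R(V)\to R(U\wedge V)$, which are associative and unital. So $R(\EE)$ is an
$\EE$-module, functorially in the ring spectrum $\EE$. By proper or smooth base change in
$\SH$ (\cite[\S2.4]{CD}), $f^*R(\EE)$ is the homotopy fibre of
$\EE_Y\to g_{Y*}g_Y^*\EE_Y$. Thus the cohomology of $Y$ with coefficients in $R(\EE)$ is
$\EE(g_Y)$. Apply Corollary \ref{modules} to $\varphi=\ch$ and $\Phi=R(\ch)$, and set the
periodicity elements equal to $1$ as in Example \ref{KH}.
\end{proof}

\end{document}
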